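\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ex}[1]{\bE\left[#1\right]}
\renewcommand{\Pr}[1]{\bP\left[#1\right]}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\define}{\vcentcolon=}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\pmset}{\{\pm1\}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Testing Halfspaces over Rotation-Invariant Distributions\\
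with One Weighted Center of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harms (SODA 2019) proved that $\widetilde O(\sqrt n\,\epsilon^{-7})$ random
examples suffice to test halfspaces over an unknown rotation-invariant
distribution on $\bR^n$. His algorithm cuts the space into rings, tests each
ring, and checks the rings against one another. We give a short proof that treats
the whole space at once. Dividing each example $x$ by
$\max\{\norm x/\sqrt n,|t|\}$, where $t$ is an estimate of the threshold, puts
all radii on the same scale, and a single comparison of two numbers then decides
the test. The proof also lowers the sample size to $O(\sqrt n\,\epsilon^{-4})$.
\end{abstract}

\section{Introduction}
A halfspace labels each point of $\bR^n$ by the side of a hyperplane on which it
lies. Learning one from random examples takes $\Omega(n)$ samples, but we may
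only want to know whether a function \emph{is} a halfspace. An
\emph{$\epsilon$-tester} receives independent examples $(x,f(x))$, with $x$ drawn
from a distribution $\mu$. With probability at least $2/3$, it must accept if $f$
is a halfspace, and reject if $f$ disagrees with every halfspace on a set of
measure at least $\epsilon$.

For Gaussian $\mu$ and small constant $\epsilon$, Balcan \emph{et al.}\
\cite{BBBY12} showed that the sample complexity of this task is
$\widetilde\Theta(\sqrt n)$. Harms \cite[Theorem 1.1]{Har19} showed that
$\widetilde O(\sqrt n\,\epsilon^{-7})$ samples suffice even when the tester knows
only that $\mu$ is rotation-invariant (RI). We give a simpler proof of his
theorem, with a better bound.

\begin{theorem}
\label{thm:main}
For all $n\ge1$ and $\epsilon\in(0,1)$ there is an algorithm that uses
$O(\sqrt n\,\epsilon^{-4})$ random samples and is an $\epsilon$-tester for
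halfspaces over every RI distribution $\mu$ on $\bR^n$.
\end{theorem}

The distribution may have atoms and need not have any finite moments. As usual,
a majority vote over $O(\log(1/\delta))$ runs reduces the failure probability to
$\delta$.

Earlier sample-based testers estimate the length of the \emph{center of mass}
$\Ex{xf(x)}$. This quantity hardly notices points of small norm, however much
probability they carry, and Harms showed that it is not enough for general RI
distributions \cite[Theorem 1.4]{Har19}. We repair it with a weight.

\begin{definition}[Weighted Center of Mass]
\label{def:center}
Let $\mu$ be an RI distribution, let $f:\bR^n\to\pmset$ be measurable, and let
$t\ne0$. Put $\rho(x)\define\max\{\norm x/\sqrt n,\,|t|\}$ and, for $x\sim\mu$,
\[
  v\define\Ex{\frac{xf(x)}{\rho(x)}},\qquad
  B\define\Ex{\frac{|x_1-t|+tf(x)}{\rho(x)}},\qquad
  \gap_t(f)\define B-\norm v\,.
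\]
We call $v$ the \emph{weighted center of mass}. Both integrands are bounded, so
the expectations exist.
\end{definition}

Although the gap does not refer to any normal vector, it tells us whether a good
one exists.

\begin{theorem}
\label{thm:gap}
In the setting of Definition \ref{def:center}, let $n\ge3$ and let $d_t(f)$ be
the distance under $\mu$ from $f$ to the set of halfspaces with threshold $t$.
Then
\[
  d_t(f)^2\;\le\;\gap_t(f)\;\le\;5\,d_t(f)^{3/4}\,.
\]
\end{theorem}

\subsection{Related Work}
The closest work is \cite{Har19}, which contains the only earlier proof we know
for general RI distributions. Testing by the center of mass is due to Matulef
\emph{et al.}\ \cite{MORS10}, who used queries, and was adapted to samples in
\cite{BBBY12}. We keep two devices from \cite{Har19}, and analyze both from
scratch. One is to choose a threshold from the empirical quantiles of a single
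coordinate. The other is to estimate a squared norm by the inner product of two
independent averages, a variant of the estimator in \cite{BBBY12}.

The identity behind Theorem \ref{thm:gap} is a weighted form of the one in the
standard proof of Chow's theorem \cite{Chow61}, and the quantity it computes is
known as the perceptron loss. Combining such an identity with anticoncentration
is also an established method; see \cite{OS11,DDFS14} and
\cite[Theorem 1.3]{Har19}. Rescaling examples by their norms is common for
halfspaces through the origin (e.g.\ \cite{DKT21}), and Harms rescales his
outermost region, where the halfspace is nearly balanced. What we add is the
weight $\rho$ and the statistic $\gap_t$, which handle any threshold on all radii
simultaneously.

More recently, Chen \emph{et al.}\ \cite{CDHNSY26} gave relative-error testers
for the Gaussian distribution, one of which calls Harms's theorem as a black box.
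Chen, Ferreira Pinto Jr., Harms, and Servedio \cite{CFHS26} gave a query
algorithm that is related to ours in spirit: it compares signed margins with a
separate estimate of the distance to the hyperplane. They also showed that
$\Omega(n^{2/3})$ samples are needed for Gaussians whose unknown covariance is
merely close to the identity. With no promise on the distribution, the sample
complexity is $\Theta(n/\epsilon)$ \cite{CFHPS26}.

\section{Outline \& Sketch of the Algorithm}
Fix a threshold $t$. For each point that the halfspace $\sign(\inn{w,x}-t)$
labels incorrectly, charge it twice the distance from the point to the
hyperplane, measured in units of $\rho(x)$. By rotation invariance, the expected
charge is $B-\inn{w,v}$. Its minimum over unit vectors $w$ is therefore
$B-\norm v$, which we can estimate without finding $w$.

The unit $\rho(x)$ is chosen so that a typical mistake costs a constant. On the
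sphere of radius $r$, the projection $\inn{w,x}$ has size about $r/\sqrt n$, so a
typical point lies at distance about $\max\{r/\sqrt n,|t|\}$ from the hyperplane.
We make this precise, and deduce Theorem \ref{thm:gap}, in
\S\ref{section:centers}.

The tester, in \S\ref{section:tester}, has two steps. It chooses $t$ so that
$\sign(x_1-t)$ has about the same mean as $f$. It then estimates $\gap_t(f)$ and
accepts if the estimate is small. The choice of $t$ matters only for
completeness, because a function that is far from all halfspaces has a large gap
for every $t$.

\section{Preliminaries and Notation}
We write $\norm\cdot$ for the Euclidean norm and $e_1$ for the first standard
basis vector, and we set $\sign(0)=1$. The \emph{halfspace} with unit normal $w$
and threshold $t\in\bR$ is $h_{w,t}(x)\define\sign(\inn{w,x}-t)$. All functions
are measurable. For $x\sim\mu$ we let $\dist(f,g)\define\Pr{f(x)\ne g(x)}$, so
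that $d_t(f)=\inf_{\norm w=1}\dist(f,h_{w,t})$. Two functions are
\emph{$\epsilon$-close} if their distance is at most $\epsilon$, and
\emph{$\epsilon$-far} if it is at least $\epsilon$.

\subsection{Spheres and Rotation Invariance}
A distribution $\mu$ is \emph{rotation-invariant} if it is the law of $x=ru$,
where $u$ is uniform on the unit sphere and $r\ge0$ is independent of $u$. For a
unit vector $w$ we can then write
\begin{equation}
\label{eq:sz}
  \inn{w,x}=sz,\qquad\text{where}\quad s\define\norm x/\sqrt n
  \quad\text{and}\quad z\define\sqrt n\,\inn{w,u}\,.
\end{equation}
The variables $s$ and $z$ are independent, and their laws do not depend on $w$.
The following textbook facts are checked in the appendix.

\begin{proposition}
\label{prop:sphere}
For $n\ge3$, the density of $z$ is even, nonincreasing on $[0,\infty)$, and at
most $1/2$. Moreover $\bE[z^2]=1$ and $\bE[z^4]\le3$.
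\end{proposition}

\subsection{Concentration Inequalities}
Besides Chebyshev's inequality, we use two classical results.

The \emph{Dvoretzky--Kiefer--Wolfowitz (DKW) inequality} \cite{Mas90} concerns
$k$ independent copies of an arbitrary real random variable $y$. If
$\tilde F(\theta)$ is the fraction of them that are less than $\theta$, then
$\sup_\theta|\tilde F(\theta)-\Pr{y<\theta}|\le\eta$ except with probability at
most $2e^{-2k\eta^2}$.

The \emph{$\epsilon$-net theorem} \cite{BEHW89} is needed only in low dimension.
We apply it to the sets $\{x:f(x)\ne h(x)\}$, with $f$ fixed and $h$ ranging over
halfspaces, which have VC dimension $n+1$. It says that for any distribution, with
probability at least $2/3$, a sample of size
$O(\frac n\epsilon\log\frac2\epsilon)$ meets every such set of measure at least
$\epsilon$.

\section{Weighted Centers of Mass}
\label{section:centers}
In this section $n\ge3$, $\mu$ is RI, and $t\ne0$ is fixed. For a unit vector
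$w$, define the \emph{weighted margin}
\[
  \ell_w(x)\define\frac{\inn{w,x}-t}{\rho(x)}\,,
\]
whose sign is $h_{w,t}(x)$. In the notation of \eqref{eq:sz} we have
$\rho(x)=\max\{s,|t|\}$, so
\begin{equation}
\label{eq:domination}
  \frac{|\inn{w,x}|}{\rho(x)}\le|z|
  \qquad\text{and}\qquad
  |\ell_w(x)|\le|z|+1\,.
\end{equation}
Thus the weighted margin is rarely large. It is also rarely small.

\begin{lemma}
\label{lemma:margin}
For every unit vector $w$ and $a\in[0,1)$, we have $\Pr{|\ell_w(x)|\le a}\le a$.
\end{lemma}
\begin{proof}
Condition on $s$. If $s=0$ then $|\ell_w|=1$. If $s\ge|t|$ then $\ell_w=z-t/s$
has density at most $1/2$, and the bound follows. Otherwise put $\tau=|t|/s$. By
the symmetry of $z$, the conditional probability is
$\Pr{(1-a)\tau\le z\le(1+a)\tau}$. This interval is the rightmost
$\frac{2a}{1+a}$ fraction of $[0,(1+a)\tau]$, on which $z$ has nonincreasing
density and total mass at most $1/2$. So its mass is at most
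$\frac a{1+a}\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix a unit vector $w$, let $D=\{x:f(x)\ne h_{w,t}(x)\}$, and let $d=\mu(D)$. The
function $|\ell_w|-f\ell_w$ equals $2|\ell_w|$ on $D$ and vanishes elsewhere.
Also $\bE|\ell_w|=\bE|\ell_{e_1}|$ by \eqref{eq:sz}. Hence
\[
  B-\inn{w,v}
  =\bE|\ell_{e_1}|-\Ex{f\ell_w}
  =\Ex{|\ell_w|-f\ell_w}
  =2\,\Ex{|\ell_w|\mathbf 1_D}\,.
\]
By Lemma \ref{lemma:margin},
\[
  2\,\Ex{|\ell_w|\mathbf 1_D}
  =2\int_0^\infty\Pr{x\in D,\ |\ell_w(x)|>a}\,\mathrm da
  \ge2\int_0^d(d-a)\,\mathrm da=d^2\,.
\]
By H\"older's inequality, \eqref{eq:domination}, and $\bE[z^4]\le3$,
\[
  2\,\Ex{|\ell_w|\mathbf 1_D}
  \le2\,\Ex{\ell_w^4}^{1/4}d^{3/4}
  \le2(3^{1/4}+1)\,d^{3/4}\le5d^{3/4}\,.
\]
So $\dist(f,h_{w,t})^2\le B-\inn{w,v}\le5\,\dist(f,h_{w,t})^{3/4}$ for every unit
vector $w$. Take the infimum over $w$; the middle term becomes $B-\norm v$.
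\end{proof}

\section{A Tester for RI Distributions}
\label{section:tester}
Throughout this section $\mu$ is RI. Each subroutine draws its own labelled
samples, which are counted with multiplicity.

\subsection{Finding the Threshold}
Every direction has the same projected distribution, so the first coordinate can
stand in for the unknown normal vector.

\begin{algorithm}[H]
\caption{\textsc{Find-Threshold}$(\mu,f,\eta)$}
\begin{algorithmic}[1]
\State Draw $X\sim\mu^k$ for $k=\lceil2/\eta^2\rceil$
\State $\nu\gets\frac1k\#\{x\in X:f(x)=-1\}$
\State Let $\tilde F(\theta)\define\frac1k\#\{x\in X:x_1<\theta\}$
\State \Return a nonzero $t$ that minimizes $|\tilde F(t)-\nu|$ over $\bR$
\end{algorithmic}
\end{algorithm}

A nonzero minimizer exists, since $\tilde F$ takes each of its finitely many
values on an interval of positive length.

\begin{lemma}
\label{lemma:threshold}
If $f$ is $\eta$-close to a halfspace, then with probability at least $5/6$,
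\textsc{Find-Threshold} returns $t$ with $d_t(f)\le7\eta$.
\end{lemma}
\begin{proof}
Let $\dist(f,h_{w,t^*})\le\eta$, and put
$F(\theta)=\Pr{x_1<\theta}=\Pr{h_{w,\theta}(x)=-1}$. Apply the DKW inequality to
$x_1$ and to $f(x)$. Except with probability $4e^{-4}<1/6$, we get
$|\tilde F-F|\le\eta$ everywhere and $|\nu-\Pr{f(x)=-1}|\le\eta$. Then
$|\nu-F(t^*)|\le2\eta$, so $|\tilde F(t)-\nu|\le|\tilde F(t^*)-\nu|\le3\eta$ by
the choice of $t$. Halfspaces with the same normal are nested, so
\[
  \dist(h_{w,t},h_{w,t^*})=|F(t)-F(t^*)|
  \le|F(t)-\tilde F(t)|+|\tilde F(t)-\nu|+|\nu-F(t^*)|\le6\eta\,.
\]
Therefore $\dist(f,h_{w,t})\le7\eta$.
\end{proof}

\subsection{Estimating the Gap}
We have too few samples to estimate the vector $v$, but we need only its length.

\begin{algorithm}[H]
\caption{\textsc{Estimate-Gap}$(\mu,f,t,\gamma)$}
\begin{algorithmic}[1]
\State Draw independent $X,Y\sim\mu^m$ for $m=\lceil100\sqrt n/\gamma^2\rceil$
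\State $\tilde B\gets\frac1m\sum_{x\in X}(|x_1-t|+tf(x))/\rho(x)$
\State $p\gets\frac1m\sum_{x\in X}xf(x)/\rho(x)$;\qquad
       $q\gets\frac1m\sum_{y\in Y}yf(y)/\rho(y)$
\State $\tilde c\gets\sqrt{\max\{\inn{p,q},0\}}$
\State \Return $\tilde B-\tilde c$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lemma:estimate}
Let $n\ge3$, $t\ne0$, and $\gamma>0$. For every $f$, with probability at least
$5/6$, \textsc{Estimate-Gap} returns a number within $2\gamma$ of $\gap_t(f)$.
\end{lemma}
\begin{proof}
By \eqref{eq:domination}, each term averaged in $\tilde B$ has second moment at
most $\bE[(|z|+2)^2]\le9$. Chebyshev's inequality gives
$\bP[|\tilde B-B|>\gamma]\le9/(m\gamma^2)$.

Write $c=\norm v$. The vectors $p$ and $q$ are independent, with mean $v$ and a
common covariance matrix $\Sigma$. By \eqref{eq:domination},
$w^\top\Sigma w\le\bE[z^2]/m=1/m$ for every unit vector $w$, so the eigenvalues
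of $\Sigma$ lie in $[0,1/m]$. In the expansion
\[
  \inn{p,q}-c^2=\inn{p-v,v}+\inn{v,q-v}+\inn{p-v,q-v}\,,
\]
the three terms have mean zero and are uncorrelated. Hence
\[
  \Ex{(\inn{p,q}-c^2)^2}=2v^\top\Sigma v+\tr(\Sigma^2)
  \le\frac{2c^2}m+\frac n{m^2}\,.
\]
If $|\tilde c-c|>\gamma$ then
$|\inn{p,q}-c^2|\ge|\tilde c^2-c^2|=|\tilde c-c|\,(\tilde c+c)
\ge\gamma\max\{c,\gamma\}$. By Chebyshev's inequality, this has probability at
most $2/(m\gamma^2)+n/(m^2\gamma^4)$. So both $\tilde B$ and $\tilde c$ have
error at most $\gamma$, except with probability
\[
  \frac{11}{m\gamma^2}+\frac n{m^2\gamma^4}\le0.11+0.0001<\frac16\,.\qedhere
\]
\end{proof}

\subsection{The \textsc{Gap-Tester} Algorithm}

\begin{algorithm}[H]
\caption{\textsc{Gap-Tester}$(\mu,f,\epsilon)$}
\begin{algorithmic}[1]
\State $t\gets\textsc{Find-Threshold}(\mu,f,\epsilon^{8/3}/400)$
\State $\tilde g\gets\textsc{Estimate-Gap}(\mu,f,t,\epsilon^2/8)$
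\State If $\tilde g\le\epsilon^2/2$, \textbf{accept}; else \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:tester}
Let $n\ge3$ and $\epsilon\in(0,1)$. \textsc{Gap-Tester} uses
$O(\sqrt n\,\epsilon^{-4}+\epsilon^{-16/3})$ samples, and for every RI
distribution $\mu$ on $\bR^n$:
\begin{enumerate}
\item If $f$ is a halfspace, or is $(\epsilon^{8/3}/400)$-close to one, it
  accepts with probability at least $2/3$;
\item If $f$ is $\epsilon$-far from every halfspace, it rejects with probability
  at least $2/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The subroutines draw $k=O(\epsilon^{-16/3})$ and $2m=O(\sqrt n\,\epsilon^{-4})$
samples. The samples of the second are independent of $t$, so by Lemma
\ref{lemma:estimate} we have $|\tilde g-\gap_t(f)|\le\epsilon^2/4$ except with
probability $1/6$.

\textbf{Completeness:} By Lemma \ref{lemma:threshold}, we have
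$d_t(f)\le7\epsilon^{8/3}/400$ except with a further probability $1/6$. Theorem
\ref{thm:gap} then gives $\gap_t(f)\le5(7/400)^{3/4}\epsilon^2<\epsilon^2/4$. So
$\tilde g\le\epsilon^2/2$ and the algorithm accepts.

\textbf{Soundness:} Whichever $t$ is chosen, $d_t(f)\ge\epsilon$. Theorem
\ref{thm:gap} gives $\gap_t(f)\ge\epsilon^2$. So $\tilde g\ge3\epsilon^2/4$ and
the algorithm rejects.
\end{proof}

For $n\ge3$ this already implies the theorem of \cite{Har19}. Using the na\"ive
tester in low dimension covers $n\le2$ and also removes the additive term.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n\ge3\epsilon^{-3}$, run \textsc{Gap-Tester}; in this range
$\epsilon^{-16/3}\le\sqrt n\,\epsilon^{-4}$. Otherwise draw
$O(\frac n\epsilon\log\frac2\epsilon)$ samples and accept exactly when some
halfspace agrees with all of their labels. Halfspaces are always accepted, and by
the $\epsilon$-net theorem a function that is $\epsilon$-far from every halfspace
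is rejected with probability at least $2/3$. Since $n<3\epsilon^{-3}$, the sample
size is $O(\sqrt n\,\epsilon^{-5/2}\log\frac2\epsilon)=O(\sqrt n\,\epsilon^{-4})$.
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:sphere}]
A coordinate of a uniform point on the sphere of radius $\sqrt n$ has density
\[
  c_n\left(1-y^2/n\right)^{(n-3)/2}\quad\text{for }|y|<\sqrt n,
  \qquad\text{where}\quad
  c_n=\frac{\Gamma(n/2)}{\sqrt{\pi n}\;\Gamma((n-1)/2)}\,.
\]
For $n\ge3$ this is even, nonincreasing in $|y|$, and at most $c_n$. Since
$\Gamma$ is log-convex, $\Gamma(a+\frac12)^2\le\Gamma(a)\Gamma(a+1)=a\Gamma(a)^2$.
Taking $a=(n-1)/2$ gives $c_n\le1/\sqrt{2\pi}<1/2$.

For the moments, apply \eqref{eq:sz} to a standard Gaussian vector $x$ with
$w=e_1$. Here $\bE[s^2]=1$ and $\bE[s^4]\ge\bE[s^2]^2=1$. By independence,
$1=\bE[x_1^2]=\bE[z^2]$ and $3=\bE[x_1^4]=\bE[s^4]\,\bE[z^4]\ge\bE[z^4]$.
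\end{proof}

\end{document}
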